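\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\To}{\texorpdfstring{$\Longrightarrow$}{=>}}

\title{A Short Proof of the Finite-Block Impossibility\\ for Transaction Fee Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A blockchain sells the space in each block through a transaction fee mechanism (TFM).
One would like a TFM to be \emph{user incentive compatible} (UIC), so that no user gains by misreporting,
and \emph{side-contract-proof} (1-SCP), so that the miner and one user cannot gain by cheating together.
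Chung and Shi proved that when blocks are finite, a possibly randomized TFM with both properties never confirms a transaction.
They first show, through Myerson's Lemma, that the miner's revenue is identically zero.
We address two questions.
\begin{itemize}[leftmargin=5mm]
\item \emph{Is the zero-revenue theorem needed?}
It is not. We prove the impossibility by adding up incentive constraints at integer bids.
The proof takes half a page and invokes no earlier result.
\item \emph{What else can be dropped?}
The same proof applies when bids must be integers, where the zero-revenue theorem is false,
and when the protocol may mint arbitrary bid-dependent rewards for the miner.
\end{itemize}
\end{abstract}

\section{Introduction}

The miner of a block decides which pending transactions enter it, and may strike private deals with the users who sent them.
A fee mechanism must therefore withstand a dishonest auctioneer as well as dishonest bidders.

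\paragraph{Desiderata of a TFM.}
Following Roughgarden~\cite{Rou21}, Chung and Shi~\cite{CS23} ask that honesty be optimal
for each user (UIC), for the miner (MIC), and for the miner together with up to $c$ users ($c$-SCP).
Their main theorem says that with finite blocks, UIC and 1-SCP already conflict.
Its proof determines the users' payments exactly, determines the coalition's net payments exactly,
and compares the two to find that the miner earns nothing. Only then does the block size enter.

\paragraph{\underline{Question:}}
\emph{Can the impossibility be proved without determining the payments or the revenue?}

\subsection{Our Results and Contributions}

\subsubsection{A Direct Proof of the Impossibility}

We give such a proof for the full theorem of~\cite[Theorem 1.1 and Corollary 4.9]{CS23}.

\begin{theorem}[Finite-block impossibility~\cite{CS23}, informal]
\label{thm:intro}
With finite blocks, every deterministic or randomized single-parameter TFM that is UIC and 1-SCP
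confirms nothing and pays the miner nothing.
\end{theorem}

The entire proof is Section~\ref{sec:proof}.
It uses no monotonicity of the allocation rule, no payment formula, no integral or refinement of partitions, and no zero-revenue theorem.
Like the original, it allows burning and unconfirmed transactions in blocks, and it needs neither MIC nor fake bids.

\subsubsection{Assumptions That Can Be Dropped}

Because the proof never computes the revenue, it carries over unchanged to integer bids and to unrestricted miner rewards
(Corollary~\ref{cor:general}).
For deterministic mechanisms, the integer case is due to Gafni and Yaish~\cite{GY22}.
Chung and Shi~\cite[Section 8]{CS23} ask what happens when rewards may depend on the bids and exceed the users' payments.
The corollary shows that this freedom does not remove the impossibility.

\section{Technical Roadmap}

\subsection{Impossibility under Finite Block Size}

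Suppose some bid is confirmed with probability $q>0$, and a block holds at most $B$ bids.
Add $n$ newcomers of true value $v$.
The miner can hand the successful bid's place to any newcomer, which earns the pair $qv$, up to a constant.
Under honest play, some newcomer earns at most $vB/n$.
If $n>B/q$, then 1-SCP forces the miner's honest revenue to cover the gap, and so to grow linearly in $v$.

Chung and Shi fix $v$ just above the successful bid and let $n$ grow.
The coalition's gain is then a small constant, which is why they need sharp control of the revenue.
\emph{We fix $n$ and let $v$ grow.}
Now any bound on the revenue that does not depend on $v$ is enough.
One such bound comes from adding two incentive constraints: each newcomer contributes at most $1$.

\subsection{Additional Related Work}

\paragraph{Earlier proofs and borrowed ideas.}
Adding many equal bids and letting one of their owners take over a successful bid is the idea of Chung and Shi~\cite{CS23}.
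Their zero-revenue step rests on Myerson's Lemma~\cite{Mye81} and on a uniqueness lemma extracted from its proof.
The survey of Tang and Zhang~\cite{TZ23} takes the same route.

Our inequality~\eqref{eq:step} is not new either.
It is implicit in the payment sandwiches of~\cite{CS23}, whose roadmap also reports a reviewer's version for differentiable mechanisms.
Shi, Chung and Wu~\cite{SCW23} use it with error terms, summed along a grid of bids, to bound revenue under approximate incentive compatibility.
Their finite-block result also assumes approximate MIC.

The shortest earlier route we know combines these two papers.
One sums the inequality over ever finer grids, passes to the limit,
uses the bounds on payments and revenue to conclude that revenue is zero, and then adds the equal bids.
Our contribution is that choosing $n$ before $v$ makes a single fixed grid suffice.
This removes the passage to the limit, the zero-revenue theorem, and the assumptions on which that theorem depends.

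\paragraph{Discrete bids.}
Gafni and Yaish~\cite{GY22} show that with integer bids and infinite blocks,
charging a posted price of $1$ and paying it to the miner is UIC and SCP.
Thus the zero-revenue theorem fails over the integers, and the constant in our Lemma~\ref{lem:one} is tight.
They also rule out finite blocks for deterministic mechanisms with discrete bids.

\paragraph{Other notions of collusion.}
Related impossibilities are known for off-chain agreement proofness~\cite{CRS24,GY24} and for rational-harm proofness~\cite{ZPW26}.
These assume MIC and do not subsume Theorem~\ref{thm:intro}.

\section{Definitions}

We work in the model of~\cite{CS23}.

\subsection{Transaction Fee Mechanism}

Each user has one transaction, a true value for its confirmation, and a bid. Values and bids are non-negative reals.
Given a bid vector $\bfb=(b_1,\ldots,b_m)$ of any length, the honest miner runs an \emph{inclusion rule} to build a block of at most $B$ bids.
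Looking only at this block, the blockchain decides which included bids are \emph{confirmed}, what they pay, and what the miner receives.
All of these steps may be randomized.

An unconfirmed bid pays $0$, and a confirmed bid pays between $0$ and its amount.
The miner receives between $0$ and the total payment, and the remainder is burnt.
The rules are \emph{identity agnostic}: they may depend on the amounts and positions of bids, but not on who submitted them.

With an honest miner, $x_i(\bfb)$ denotes the probability that bid $i$ is confirmed,
$p_i(\bfb)$ its expected payment, and $\mu(\bfb)$ the expected miner revenue.
We write $(\bfb_{-i},t)$ for $\bfb$ with its $i$-th entry replaced by $t$.

\subsection{Strategic Behavior and Incentive Compatibility}

A user with true value $v$, confirmation probability $x$ and expected payment $p$ has utility $vx-p$.
The miner's utility is its expected revenue, and a coalition's utility is the sum over its members.
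A strategic user may submit any bid, and a strategic miner may build any valid block from the submitted bids.
Chung and Shi also permit fake bids. We never use them, so our proof applies whether or not they are permitted.

\begin{definition}[UIC]
A TFM is \emph{UIC} if, against an honest miner and arbitrary bids of the others, no user can do better than by bidding its true value.
\end{definition}

\begin{definition}[1-SCP]
A TFM is \emph{1-SCP} if, against arbitrary bids of the others, no coalition of the miner and one user
can do better than by bidding truthfully and running the inclusion rule.
\end{definition}

\section{The Impossibility Result}
\label{sec:proof}

\subsection{UIC + 1-SCP \To\ Each User Adds at Most 1 to the Revenue}

\begin{lemma}
\label{lem:one}
In a UIC and 1-SCP mechanism, $\mu(\bfb_{-j},v)\le\mu(\bfb_{-j},0)+1$
for every user $j$, all bids $\bfb_{-j}$ of the others, and every integer $v\ge0$.
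\end{lemma}

\begin{proof}
Write $x(t),p(t),\mu(t)$ for $x_j,p_j,\mu$ at $(\bfb_{-j},t)$.
By 1-SCP, a user of value $t$ cannot help the coalition by bidding $t+1$.
By UIC, a user of value $t+1$ cannot help itself by bidding $t$. That is,
\begin{align*}
\mu(t+1)+t\,x(t+1)-p(t+1)&\le\mu(t)+t\,x(t)-p(t),\\
(t+1)\,x(t)-p(t)&\le(t+1)\,x(t+1)-p(t+1).
\end{align*}
When we add these, the payments cancel and leave
\begin{equation}
\label{eq:step}
\mu(t+1)-\mu(t)\le x(t+1)-x(t).
\end{equation}
Summing over $t=0,\ldots,v-1$ gives $\mu(v)-\mu(0)\le x(v)-x(0)\le1$.
\end{proof}

\subsection{UIC + 1-SCP + Finite Block Size \To\ Impossibility}

\begin{theorem}[Restatement of Theorem~\ref{thm:intro}]
\label{thm:main}
Let $B$ be finite. If a possibly randomized TFM is UIC and 1-SCP, then $x_i(\bfb)=0$ for all $\bfb$ and $i$.
Hence no user pays anything and the miner's revenue is $0$.
\end{theorem}

\begin{proof}
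Suppose that $q:=x_i(\bfb)>0$, and fix an integer $n>B/q$.
For an integer $v\ge0$, let $\bfc=(\bfb,v,\ldots,v)$ consist of $\bfb$ and the bids of $n$ newcomers with true value $v$.
Raising the newcomers' bids from $0$ to $v$ one at a time, Lemma~\ref{lem:one} gives
\[
\mu(\bfc)\le K:=\mu(\bfb,0,\ldots,0)+n .
\]

The miner and any newcomer $j$ can deviate as follows.
User $j$ bids $b_i$. The miner runs the inclusion rule on $\bfb$, with $j$'s bid in position $i$,
ignoring user $i$ and the other newcomers.
Since the rules are identity agnostic, $j$ obtains the outcome of bid $i$ under $\bfb$. So 1-SCP requires
\begin{equation}
\label{eq:swap}
\mu(\bfb)+qv-p_i(\bfb)\le\mu(\bfc)+v\,x_j(\bfc)-p_j(\bfc).
\end{equation}
At most $B$ newcomers are confirmed, so we may choose $j$ with $x_j(\bfc)\le B/n$. As $p_j(\bfc)\ge0$, we get
\[
(q-B/n)\,v\le K+p_i(\bfb)-\mu(\bfb).
\]
The coefficient of $v$ is positive and the right side does not depend on $v$. This is false for large $v$.
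\end{proof}

\section{Additional Results}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Integer Bids and Minted Rewards}

\begin{corollary}
\label{cor:general}
With finite blocks, a possibly randomized UIC and 1-SCP mechanism confirms nothing even under either or both of the following changes to the model:
\begin{enumerate}[leftmargin=7mm,itemsep=1pt]
\item values and bids range only over the non-negative integers;
\item the miner revenue rule is arbitrary, subject only to $\mu(\bfb)$ being finite for each $\bfb$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every value and bid in Section~\ref{sec:proof} is an integer or an entry of $\bfb$.
The proof that $q=0$ assumes no bound on $\mu$.
\end{proof}

\begin{remark}[Sizes and positions]
As in~\cite{CS23}, transactions may have different sizes.
Give each newcomer the size of transaction $i$, and let $B$ be the number of such transactions that fit in a block.
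Users may also be allowed to care about their position in the block.
Users who do not care are a special case, and the proof needs only them.
\end{remark}

\begin{remark}[Negative payments]
Non-negativity of payments is implicit in~\cite{CS23}.
It can be dropped, provided that confirmed bids still pay at most their amounts and revenue is still at most the total payment.
These conditions give $\mu(\bfc)\le|\bfb|_1+\sum_j p_j(\bfc)$, where $j$ ranges over the newcomers.
Summing~\eqref{eq:swap} over all newcomers then yields
\[
n\bigl(\mu(\bfb)+qv-p_i(\bfb)\bigr)\le(n-1)K+vB+|\bfb|_1 ,
\]
which again fails for large $v$ because $nq>B$.
\end{remark}

\subsection{Recovering Zero Miner Revenue}

With real bids, the zero-revenue theorem~\cite[Theorem 1.4]{CS23} follows from the same two constraints.
This is the grid argument of~\cite{SCW23} without the error terms.

\begin{corollary}[\cite{CS23}]
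For finite or infinite blocks, every UIC and 1-SCP mechanism has $\mu\equiv0$.
\end{corollary}

\begin{proof}
Using $t+\delta$ in place of $t+1$ turns~\eqref{eq:step} into
$\mu(t+\delta)-\mu(t)\le\delta\,(x(t+\delta)-x(t))$.
Summing $N$ steps of size $\delta=b_j/N$ gives $\mu(\bfb)\le\mu(\bfb_{-j},0)+b_j/N$ for every $N$,
so $\mu(\bfb)\le\mu(\bfb_{-j},0)$.
Applying this to each coordinate, $0\le\mu(\bfb)\le\mu(0,\ldots,0)=0$.
\end{proof}

Our main proof uses large values, which the model allows.
If one wants all values to stay bounded, this corollary recovers the original argument.
With $\mu\equiv0$ and any fixed real $v>b_i$, inequality~\eqref{eq:swap} gives $q(v-b_i)\le vB/n$, which fails for large $n$.

\section{Conclusion and Open Questions}

The finite-block impossibility comes from a mismatch of growth rates.
Under congestion, 1-SCP requires revenue to grow linearly with the users' values, while UIC and 1-SCP together keep it bounded.
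We leave two questions.
\begin{itemize}[leftmargin=5mm,itemsep=1pt]
\item The integers suffice as the set of permitted values and bids. Exactly which sets force the impossibility?
\item Can a similarly crude bound shorten the impossibility proof for off-chain agreement proofness~\cite{CRS24}?
\end{itemize}

\end{document}
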